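\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\pd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\w}{\bar w}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Go}{\mathcal G}
\newcommand{\Ro}{\mathcal R}
\newcommand{\Eo}{\mathcal E}
\newcommand{\To}{\mathcal T}

\title{Reduced and enhanced wandering of bumps in stochastic neural fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the position of a bump in a stochastic neural field with a Heaviside firing rate, general smooth synaptic weights, and additive or multiplicative noise of amplitude $\ve^{1/2}$. The weights are either homogeneous or periodically modulated at a frequency $n\gtrsim\ve^{-1/2}$. We prove that the rescaled position converges to Brownian motion on every long timescale up to $\e^{c/\ve}$, and we identify its diffusion coefficient. For homogeneous weights this proves the small noise formula of Kilpatrick and Ermentrout. For modulated weights their Lifson--Jackson formula is not asymptotically correct, because the position couples to fluctuations in the width of the bump. The correct coefficient is that of an explicit planar diffusion. Heterogeneity slows the bump when the noise correlations are proportional to the weight kernel, but other correlations can make it speed the bump up by an arbitrarily large factor. At high frequency, a single inequality decides between the two effects.
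\end{abstract}

\section{Introduction}
\label{intro}

While a monkey holds the location of a cue in memory, prefrontal neurons tuned to that location keep firing \cite{funahashi}. This localized activity, or bump, moves at random during the delay, and its displacement predicts the error in recall \cite{compte,wimmer}. Neural fields with local excitation and lateral inhibition support such bumps \cite{amari}. In these models the rate at which a memory degrades is the diffusion coefficient of the bump.

Kilpatrick and Ermentrout \cite{KE} computed this coefficient, $D(\ve)$, by a formal small noise expansion of the kind used for fronts in \cite{BW}. They also considered weights modulated at a spatial frequency $n$. Treating the bump as a particle in a periodic potential, they obtained an effective coefficient of Lifson--Jackson form \cite{LJ},
\begin{align}
D_{LJ}=\frac{D(\ve)}{[I_0(2{\mc V}(n)/D(\ve))]^2}. \label{LJ}
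\end{align}
Here $I_0$ is a modified Bessel function. For large $n$ the well depth ${\mc V}(n)$ is proportional to $n^{-2}\cos(na)+O(n^{-3})$, where $a$ is the half-width of the bump. A formula of this type always gives $D_{LJ}\le D(\ve)$, and it underlies later work on heterogeneity in memory networks \cite{KED,PK}. Other formal studies track the threshold crossings of the field \cite{CL,KPK,CEK}, and the expansion has recently been extended to several inhibitory populations \cite{ACH}.

There is now a rigorous theory as well. Phase decompositions were constructed in \cite{KS14,IM,lang}, and Brownian wandering was obtained for a spiking model on its diffusive timescale in \cite{AN}. Bumps are known to survive for exponentially long times \cite{MB,mac}. On those times, MacLaurin \cite{mac} and Adams and MacLaurin \cite{AM} proved laws of large numbers for the occupation measure and the mean drift of the phase. These results require a differentiable firing rate, whereas the closed formulas and simulations in \cite{KE} use a step function. For that case we know of results on well-posedness \cite{KS18}, but of no diffusion limit. Nor do we know of a proof of (\ref{LJ}).

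We will prove a diffusion limit that holds up to exponentially long times and is uniform in the modulation frequency. It shows that (\ref{LJ}) must be replaced. The transition in (\ref{LJ}) from pinning to free diffusion takes place at $n\sim\ve^{-1/2}$. There the period of the weights is comparable to the fluctuations in the width of the bump, so the bump is not rigid. Its edges move like two particles joined by a spring. Such dimers are familiar in surface diffusion \cite{HPM}, and fluctuating potentials are known to be capable of accelerating a particle \cite{DS}. Our contribution is to derive this behavior rigorously from the neural field and to determine its effect on wandering.

We work on the ring $x\in[-\pi,\pi]$ with the model of \cite{KE},
\begin{align}
\d u(x,t)&=\left[-u(x,t)+\int_{-\pi}^{\pi}w(x,y)H(u(y,t)-\theta)\d y\right]\d t+\ve^{1/2}g(u(x,t))\d W(x,t), \label{field}\\
w(x,y)&=(1+\sigma w_1(ny))\w(x-y),\qquad w_1(y)=\sum_{k\ge1}\hat w_k\cos ky. \nonumber
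\end{align}
Here $H$ is the Heaviside function, $\theta$ is the threshold, $n$ is a positive integer, and $\E W(x,t)W(y,t')=C(x-y)\min(t,t')$. The functions $\w$, $w_1$ and $C$ are smooth, even and $2\pi$-periodic, and $g$ is smooth. The amplitude $\sigma$ is fixed and need not be small.

We assume that the homogeneous network has a stable bump \cite{amari}. That is, for some $a\in(0,\pi)$ the function $U(x)=\int_{-a}^a\w(x-y)\d y$ exceeds $\theta$ for $|x|<a$, is below $\theta$ for $a<|x|\le\pi$, and
\begin{align}
s:=\w(0)-\w(2a)>0,\qquad \w(2a)<0. \label{amari}
\end{align}
We also assume that the noise at the two edges is nondegenerate,
\begin{align}
g(\theta)\ne0,\qquad |C(2a)|<C(0). \label{nondeg}
\end{align}
We read (\ref{field}) in the It\^o sense. The Stratonovich reading adds the drift $\frac\ve2C(0)g(u)g'(u)$, which is absorbed by the $O(\ve)$ terms below and changes none of the results.

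Our main result concerns the midpoint $\Delta(t)$ of the active region $\{u\ge\theta\}$, lifted continuously to the real line. We stop it at the time $\tau$ when the field leaves a fixed neighborhood of the translates of $U$.

{\em Fix $\nu_0>0$. There is $c_0>0$ with the following property. Suppose that
\begin{align}
\ve\to0,\qquad n\ge\nu_0\ve^{-1/2},\qquad T\to\infty,\qquad T\le\e^{c_0/\ve}, \label{regime}
\end{align}
and that the initial state is within $O(\ve^{1/2})$ of a translate of $U$ in the Sobolev space $H^4$. Then $\P(\tau\le T)\to0$, and
\begin{align}
\left(\frac{\Delta(Tt)-\Delta(0)}{\sqrt{D_{eff}T}}\right)_{0\le t\le1}\Rightarrow B,\qquad
\frac{\E(\Delta(T)-\Delta(0))^2}{D_{eff}T}\to1, \label{main}
\end{align}
where $B$ is a standard Brownian motion, the convergence is in law on $C[0,1]$, and
\begin{align}
D_{eff}=\Ro\,D(\ve),\qquad D(\ve)=\frac{\ve g(\theta)^2[C(0)-C(2a)]}{2s^2}. \label{Deff}
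\end{align}
The factor $\Ro$ is given by (\ref{R}). It depends on $n$ and $\ve$ only through $n^2\ve$ and $na$ modulo $2\pi$, and it equals $1$ when $\sigma=0$.}

In section \ref{edges} we derive equations for the center and width of the bump, and prove stability and mixing estimates that are uniform in $\ve$ and $n$. In section \ref{wander} we use them to prove (\ref{main}). In section \ref{hetero} we evaluate $\Ro$. We find its expansion at high frequency, and we show that (\ref{LJ}) can be wrong by an arbitrarily large factor in either direction.

\section{Bumps and their edges in the stochastic network}
\label{edges}

The step function in (\ref{field}) causes no difficulty as long as the field crosses threshold transversally. We first describe the dynamics in that situation, and then show that it persists. Throughout, $n^{-1}\le\ve^{1/2}/\nu_0$ and $\ve$ is small. The letters $K$ and $c$ denote positive constants that may change between lines. They do not depend on $\ve$, $n$ or time.

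\subsection{Existence}

Let $\|\cdot\|$ be the norm of $H^4$ on the ring. This space is an algebra and embeds in $C^3$. Write $W=\sum_ke_kB_k$ with independent standard Brownian motions $B_k$, where
\[
\sum_ke_k(x)e_k(y)=C(x-y),\qquad \sum_k\|e_k\|^2<\infty.
\]

Since $U'(\pm a)=\mp s$, every $u$ within a small distance $\delta_0$ of a translate of $U$ is above threshold on a single arc $[x_-,x_+]$. The map $(u,x)\mapsto u(x)$ is $C^3$. By the implicit function theorem, the edges $x_\pm(u)$ are $C^3$ with bounded derivatives. Define
\[
\Delta=\frac{x_++x_-}2,\quad h=\frac{x_+-x_-}2,\quad v=u-U(\cdot-\Delta),\quad s_\pm=\mp u'(x_\pm).
\]
Then $h-a=O(\|v\|)$ and $s_\pm=s+O(\|v\|)$. The synaptic input is $F(u)(x)=\int_{x_-}^{x_+}w(x,y)\d y$. It is bounded in $H^4$, and
\begin{align}
\|F(\tilde u)-F(u)\|\le K\sum_\pm|x_\pm(\tilde u)-x_\pm(u)|. \label{Flip}
\end{align}
Both bounds are uniform in $n$, because the modulation depends only on $y$. The coefficients of (\ref{field}) are thus bounded and locally Lipschitz in this neighborhood. There is a unique continuous $H^4$-valued solution until it leaves.

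\subsection{Motion of the center and width}

The derivative of $x_\pm$ in the direction $\psi$ is $\pm\psi(x_\pm)/s_\pm$. It\^o's formula gives
\begin{align}
\d x_\pm=\pm\frac1{s_\pm}\Big[(F(u)(x_\pm)-\theta)\d t+\ve^{1/2}g(\theta)\sum_ke_k(x_\pm)\d B_k\Big]+\ve r_\pm(u)\d t, \label{edge}
\end{align}
with $r_\pm$ bounded and Lipschitz. This is an exact form of the interface equations in \cite{KPK}. By (\ref{Flip}), its coefficients are Lipschitz uniformly in $n$.

Let $P(y)=\sum_kk^{-1}\hat w_k\sin ky$, so that $P'=w_1$. Two integrations by parts show that, in $H^4$,
\begin{align}
F(u)=\int_{x_-}^{x_+}\w(\cdot-y)\d y+\frac\sigma n\big[P(nx_+)\w(\cdot-x_+)-P(nx_-)\w(\cdot-x_-)\big]+O(n^{-2}). \label{Fexp}
\end{align}
At either edge the integral equals $\int_0^{2h}\w=\theta+2\w(2a)(h-a)+O(\|v\|^2)$. We measure the center and width on the scale of the modulation,
\[
X=n\Delta,\qquad Y=n(h-a),\qquad \alpha=na,
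\]
so that $nx_\pm=X\pm(Y+\alpha)$. We also set
\begin{align}
\lambda=-\frac{2\w(2a)}s>0,\qquad m=\frac{\w(0)+\w(2a)}{\w(0)-\w(2a)},\qquad \kappa=\frac{C(0)+C(2a)}{C(0)-C(2a)}>0. \label{params}
\end{align}

Let $\Go$ be the generator of (\ref{field}). Substituting (\ref{Fexp}) into (\ref{edge}), and taking the half-sum and half-difference, we obtain the drifts
\begin{align}
\Go\Delta=\frac\sigma nb_1+O(\|v\|^2+\ve),\qquad
\Go h=-\lambda(h-a)+\frac\sigma nb_2+O(\|v\|^2+\ve), \label{drift}
\end{align}
where
\begin{align*}
b_1(X,Y)&=\tfrac12\left[P(X+Y+\alpha)+P(X-Y-\alpha)\right],\\
b_2(X,Y)&=\tfrac m2\left[P(X+Y+\alpha)-P(X-Y-\alpha)\right].
\end{align*}
Note that $b_1$ is odd and $b_2$ is even in $X$. By (\ref{edge}), the covariation matrix of $(\Delta,h)$ per unit time is
\begin{align}
D(\ve)\left[{\rm diag}(1,\kappa)+O(\|v\|)\right]. \label{cov}
\end{align}

\subsection{Stability}

We next show that $v$ is typically of order $\ve^{1/2}$ and stays small for an exponentially long time. By (\ref{Fexp}) and (\ref{drift}), its drift is $-v+O(|h-a|+\|v\|^2+\ve^{1/2})$. The function $V=\|v\|^2+A(h-a)^2$ therefore satisfies
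\[
\Go V\le-2\|v\|^2+K\|v\||h-a|-2A\lambda(h-a)^2+K(1+A)(\|v\|^3+\ve^{1/2}\|v\|+\ve).
\]
Choose $A$ large enough to absorb the cross term, and then choose $\delta<\delta_0/2$ small. On the tube ${\mc N}=\{V<\delta^2\}$ we obtain $\Go V\le-cV+K\ve$. The quadratic variation of $V$ grows at rate at most $K\ve V$. Let $\tau$ be the exit time from ${\mc N}$, and put
\[
Z=V/\ve,\qquad \Eo=\e^{\eta Z}.
\]
Then $\Go Z\le K-cZ$, and for small fixed $\eta>0$,
\[
\Go\Eo^4\le4\eta\Eo^4(K-cZ+K\eta Z)\le K-\Eo^4.
\]

At time $\tau$ we send the field to a cemetery state, where all functions vanish. Write $S_t\vp(u)=\E_u[\vp(u_t);t<\tau]$ for the resulting semigroup. Gronwall's inequality and optional stopping yield
\begin{align}
&S_tZ\le\e^{-ct}Z+K_1,\qquad S_t\Eo^p\le K\Eo^p\quad(0<p\le4), \label{mom}\\
&\P_u\Big(\sup_{t<T\wedge\tau}\Eo(u_t)\ge y\Big)\le\frac{\Eo(u)^4+KT}{y^4}, \label{max}
\end{align}
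where $K_1$ is a fixed constant and the case $p<4$ follows from Jensen's inequality. In particular,
\begin{align}
\P_u(\tau\le T)\le(\Eo(u)^4+KT)\e^{-4\eta\delta^2/\ve}. \label{exit}
\end{align}
This is the counterpart, for a step firing rate, of the bound in \cite{MB,mac}.

\subsection{Decay of correlations}
\label{mix}

The $O(\ve)$ error in the drift (\ref{drift}) could displace the bump by $\ve T$. This exceeds the diffusive displacement $(\ve T)^{1/2}$ once $T\gg1/\ve$. To reach such times we must show that the error averages out.

Reflection $x\mapsto-x$ and shifts by multiples of $2\pi/n$ preserve both $V$ and the law of the dynamics. Call a function $\vp$ on ${\mc N}$ {\em $L$-regular} if it is invariant under these shifts, changes sign under reflection, and satisfies
\[
|\vp|\le L(1+Z)^{1/2},\qquad |\vp(u)-\vp(\bar u)|\le L\ve^{-1/2}\|u-\bar u\|\ \ \text{when }\|u-\bar u\|\le\ve^{1/2}.
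\]
We will show that every such function obeys
\begin{align}
|S_t\vp|\le KL\e^{-ct}\Eo,\qquad 0\le t\le1/\ve. \label{decay}
\end{align}
The argument adapts the weak Harris theorem of \cite{HMS} and the generalized couplings of \cite{BKS}. We give it in full, since our process is killed and the constants must be uniform.

{\em Steering two solutions together.} Given $u,\bar u\in{\mc N}$, let $r$ be the least value of $\ve^{-1/2}\|u-\bar u\|$ over the shifts of $\bar u$ by multiples of $2\pi/n$. We may assume that $\bar u$ itself attains it. Start a second field $\tilde u$ at $\bar u$, drive it with the same noise as $u$, and give it the extra drift $-\Pi(F(\tilde u)-F(u))$. Here
\[
\Pi f=g(\tilde u)\sum_\pm c_\pm C(\cdot-x_\pm),
\]
where $x_\pm=x_\pm(u)$ and the numbers $c_\pm$ are chosen so that $\Pi f=f$ at $x_\pm$. Put $\rho=\tilde u-u$. We remove the extra drift at the first time $\varsigma$ at which $\|\rho\|\ge\delta$ or either field leaves ${\mc N}$. Before that time, (\ref{nondeg}) gives $|c_\pm|\le K\|f\|$ if $\delta$ is small.

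Let $p=(\rho(x_+),\rho(x_-))$. Since $\tilde u(x_\pm)-\theta=\rho(x_\pm)$ and $|\tilde u'|\ge s/2$ near the edges, (\ref{Flip}) gives $\|F(\tilde u)-F(u)\|\le K|p|$. Hence $\rho$ has drift $-\rho+O(|p|)$. At $x_\pm$ the extra drift cancels the difference of the synaptic inputs. The edges themselves have drift $O(\delta+\ve^{1/2})$, so $p$ has drift $-p+O((\delta+\ve^{1/2})\|\rho\|)$. Both $\rho$ and $p$ have quadratic variation rate $O(\ve\|\rho\|^2)$. The drift of ${\mc W}=\|\rho\|^2+A'|p|^2$ is therefore at most
\[
-2\|\rho\|^2+K\|\rho\||p|-2A'|p|^2+K(1+A')(\delta+\ve^{1/2})\|\rho\|^2.
\]
Here $K$ does not depend on $\delta$. We take $A'$ large and then decrease $\delta$, once and for all, so that this drift is at most $-{\mc W}$. It follows that
\begin{align}
\E[\|\rho_t\|^2;t<\varsigma]\le K\ve r^2\e^{-t},\qquad \P(\varsigma<\infty,\|\rho_\varsigma\|\ge\delta)\le K\ve r^2. \label{contr}
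\end{align}

The extra drift amounts to replacing $\d B_k$ by $\d B_k-\gamma_k\d t$, with $\gamma_k=\ve^{-1/2}\sum_\pm c_\pm e_k(x_\pm)$. The sum $\sum_k\gamma_k^2\le K\|\rho\|^2/\ve$ is bounded before $\varsigma$, so Girsanov's theorem applies. The relative entropy ${\mc H}$ of the law of $\tilde u_t$, with respect to that of the true solution $\bar u_t$, is at most $\frac12\E\int_0^\varsigma\sum_k\gamma_k^2\d t\le Kr^2$. The total variation distance between these laws is at most $\min\{({\mc H}/2)^{1/2},1-\frac12\e^{-{\mc H}}\}$, by the Pinsker and Bretagnolle--Huber inequalities \cite{tsy}.

For $\beta\in(0,1)$ define $\ell(u,\bar u)=\min(1,r/\beta)$, with $\ell=0$ if either state is the cemetery. Coupling $\bar u_t$ maximally to $\tilde u_t$ and using (\ref{contr}), we obtain a coupling of $u_t$ and $\bar u_t$ with
\begin{align}
\E\ell(u_t,\bar u_t)\le K\beta^{-1}r\e^{-t/2}+K\ve r^2+\min\{Kr,1-\tfrac12\e^{-Kr^2}\}. \label{couple}
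\end{align}

{\em Contraction over a fixed time.} Put $z=Z(u)+Z(\bar u)$. A shift brings the two centers within $\pi/n\le K\ve^{1/2}$ of each other, so $r\le K(1+z)^{1/2}$. Choose $\beta$ small and then $t_0$ large. By (\ref{mom}), we have $\E z_{t_0}\le z/8+2K_1$. Together with (\ref{couple}), this gives three cases:
\begin{align*}
\E\ell_{t_0}&\le\ell/2&&\text{if }\ell<1,\\
\E\ell_{t_0}&\le1-c&&\text{if }\ell=1\text{ and }z\le16K_1,\\
\E z_{t_0}&\le z/4&&\text{if }\ell=1\text{ and }z>16K_1.
\end{align*}
Let $\Lambda=[\ell(1+\beta_1z)]^{1/2}$. The Cauchy--Schwarz inequality gives $(\E\Lambda_{t_0})^2\le\E\ell_{t_0}\,(1+\beta_1\E z_{t_0})$. In the three cases this is at most $\Lambda^2$ times
\[
\tfrac12(1+2\beta_1K_1),\qquad(1-c)(1+2\beta_1K_1),\qquad\frac{1+4\beta_1K_1}{1+16\beta_1K_1},
\]
respectively. For small fixed $\beta_1>0$, we conclude that $\E\Lambda_{t_0}\le\vartheta\Lambda$ with a constant $\vartheta<1$.

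{\em Iteration.} For an $L$-regular $\vp$ and any two states, including the cemetery, where $\tau=0$, we claim that
\[
|S_{jt_0}\vp(u)-S_{jt_0}\vp(\bar u)|\le KL\vartheta^j\Lambda(u,\bar u)+\sup|\vp|\,\big[\P_u(\tau\le jt_0)+\P_{\bar u}(\tau\le jt_0)\big].
\]
For $j=0$ this follows from regularity. If either state is the cemetery it is trivial. Otherwise the step from $j$ to $j+1$ follows by taking expectations under the coupling.

Now let $\bar u$ be the reflection of $u$. The left side becomes $2|S_{jt_0}\vp(u)|$, and $\Lambda\le K\Eo(u)$. We have $\sup|\vp|\le KL\ve^{-1/2}$. Bounding each probability by its fourth root and using (\ref{exit}), we find that the last term is at most $KL\e^{-c/\ve}\Eo(u)$ for $jt_0\le1/\ve$. This proves (\ref{decay}) at multiples of $t_0$, and (\ref{mom}) extends it to the times in between.

\section{Wandering on exponentially long timescales}
\label{wander}

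Equations (\ref{drift}) and (\ref{cov}) close at leading order on the pair $(X,Y)$. We define $\Ro$ from this closed system by the corrector method of homogenization \cite{BLP}. We then use section \ref{edges} to transfer the result to the full field.

\subsection{The effective diffusion coefficient}
\label{cell}

Put
\begin{align}
d_1=\tfrac12n^2D(\ve),\qquad d_2=\kappa d_1. \label{d12}
\end{align}
The closed system is
\begin{align}
\d X=\sigma b_1\d t+\sqrt{2d_1}\,\d B_1,\qquad \d Y=(-\lambda Y+\sigma b_2)\d t+\sqrt{2d_2}\,\d B_2. \label{dimer}
\end{align}
Its generator is $\Lo=\Lo_0+\sigma b\cdot\nabla$, where $b=(b_1,b_2)$ and
\[
\Lo_0=d_1\pd_X^2+{\mc A},\qquad {\mc A}=d_2\pd_Y^2-\lambda Y\pd_Y.
\]
We regard it as a process on the cylinder, with $X$ taken modulo $2\pi$. Call a smooth function on the cylinder {\em tempered} if it and all its derivatives grow at most polynomially in $Y$.

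Since $b$ is bounded, $\Lo Y^{2k}\le K-cY^{2k}$ for each $k\ge1$. By ellipticity, the transition density at time one is bounded below on compact sets. These are the hypotheses of Harris' theorem \cite{HM}. It gives a unique invariant law $\mu$, with all moments finite, and exponential convergence of $\e^{t\Lo}f$ to $\mu(f)$ in the supremum norm weighted by $1+Y^{2k}$.

For tempered $f$, the function $\psi=\int_0^\infty(\e^{t\Lo}f-\mu(f))\d t$ then solves $\Lo\psi=\mu(f)-f$. Interior Schauder estimates on discs of radius $(1+|Y|)^{-1}$ show that $\psi$ is tempered. By ergodicity, tempered solutions are unique up to a constant. All these bounds are uniform in $\alpha$ and for $d_1$ in compact subsets of $(0,\infty)$.

By symmetry $\mu$ is even in $X$, so $\mu(b_1)=0$. Let $\chi$ be the tempered solution of $\Lo\chi=-\sigma b_1$ that is odd in $X$. Then $\Psi=X+\chi$ satisfies $\Lo\Psi=0$, and we define
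\begin{align}
\Ro=\mu(\Gamma),\qquad\Gamma=(1+\chi_X)^2+\kappa\chi_Y^2. \label{R}
\end{align}
The density of $\mu$ is bounded below on $|Y|\le1$, and $1+\chi_X$ has mean one in $X$. Hence $\Ro$ is bounded away from zero and infinity for $d_1$ in compact sets.

\subsection{Averaging of the residual drift}

From now on the initial state is as in the main result, so $\Eo(u_0)\le K$. Let $\vp$ be $L$-regular, and suppose also that $|\vp|\le\omega\Eo$. Put $\omega_*=\omega\log(2+L/\omega)$. We show that for $T\ge1$,
\begin{align}
\E\sup_{t\le T}\Big|\int_0^{t\wedge\tau}\vp(u_{t'})\d t'\Big|^2\le K\omega_*^2T+KL^2T^2\e^{-2c/\ve}, \label{avg}
\end{align}
where $c$ is the constant in (\ref{decay}).

Following Gordin's method \cite{gordin}, set $G=\int_0^{1/\ve}S_t\vp\,\d t$. By (\ref{mom}) and (\ref{decay}), $|S_t\vp|\le K\min(\omega,L\e^{-ct})\Eo$, and so $|G|\le K\omega_*\Eo$. The Markov property shows that
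\[
M_t=G(u_t)-G(u_0)+\int_0^t(\vp-S_{1/\ve}\vp)(u_{t'})\d t'
\]
is a martingale. By (\ref{mom}), its increments over unit times have second moments at most $K\omega_*^2$. Doob's inequality gives $\E\max_jM_j^2\le K\omega_*^2T$, where $j$ runs over the integers in $[0,T]$. The same bound holds for the expectations of $\max_jG(u_j)^2$ and $\max_j(\int_j^{j+1}|\vp|\d t)^2$, as we see by replacing each maximum with a sum. Finally, (\ref{decay}) bounds the $L^2$ norm of $\int_0^T|S_{1/\ve}\vp|(u_t)\d t$ by $KLT\e^{-c/\ve}$. These estimates add up to (\ref{avg}).

\subsection{Convergence to Brownian motion}

We now prove (\ref{main}). Take $c_0$ smaller than both $4\eta\delta^2$ and the constant $c$ in (\ref{avg}). Then (\ref{exit}) and (\ref{max}) give
\begin{align}
\P(\tau\le T)\to0,\qquad \E\sup_{t<T\wedge\tau}\Eo(u_t)^2\le KT^{1/2}. \label{sup}
\end{align}
We will use the martingale central limit theorem \cite[Theorem 7.1.4]{EK}: continuous martingales started at zero, whose quadratic variations at each time $t$ converge in probability to $t$, converge in law to $B$. By passing to subsequences, we may assume that $\nu=n\ve^{1/2}$ either stays bounded or tends to infinity.

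Suppose first that $\nu$ is bounded. Then $|Y|\le KZ^{1/2}$, so any tempered function of $(X,Y)$, multiplied by any power of $Z$, is $O(\Eo)$. By (\ref{drift}) and (\ref{cov}), the drift and covariation of $(X,Y)$ in the field differ from those in (\ref{dimer}) by $O(\ve^{1/2}(1+Z))$. Consequently
\begin{align}
\Go\psi=\Lo\psi+O(\ve^{1/2}\Eo) \label{gen}
\end{align}
for tempered $\psi(X,Y)$, and also for $\psi=\Psi$. Along the stopped solution of (\ref{field}),
\begin{align}
X_t-X_0=M_t+\int_0^{t\wedge\tau}\Go\Psi\,\d t'-\chi(X_t,Y_t)+\chi(X_0,Y_0), \label{decomp}
\end{align}
where $M$ is now a continuous martingale with quadratic variation
\[
[M]_t=\int_0^{t\wedge\tau}\big(2d_1\Gamma+O(\ve^{1/2}\Eo)\big)\d t'.
\]

The function $\Go\Psi$ is shift invariant and odd, and it is $O(\ve^{1/2}\Eo)$ by (\ref{gen}). It is built from the first two derivatives of $\Psi$ and the Lipschitz coefficients of (\ref{edge}). Since $n$ and $|Y|$ are $O(\ve^{-1/2})$ on ${\mc N}$, it is $\ve^{-K}$-regular. Thus (\ref{avg}) applies with $\omega_*=O(\ve^{1/2}|\log\ve|)$. Together with (\ref{sup}), this yields
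\begin{align}
\E\sup_{t\le T}|X_t-X_0-M_t|^2=o(T). \label{close}
\end{align}

To find the limit of $[M]$, let $\psi$ be a tempered solution of $\Lo\psi=\Ro-\Gamma$. It\^o's formula, with (\ref{gen}), (\ref{mom}) and (\ref{sup}), gives for $t\le1$
\[
\E\Big|\int_0^{Tt\wedge\tau}(\Gamma-\Ro)\d t'\Big|\le K(T^{1/4}+T^{1/2}+\ve^{1/2}T)=o(T).
\]
The three terms come from the endpoint values of $\psi$, its martingale part, and the error in (\ref{gen}). Therefore $[M]_{Tt}/(2d_1\Ro T)\to t$ in $L^1$. Since $X=n\Delta$ and $2d_1=n^2D(\ve)$, both limits in (\ref{main}) follow from (\ref{close}).

Suppose next that $\nu\to\infty$. No corrector is needed in this case. By (\ref{drift}), the function $\vp=\ve^{-1/2}\Go\Delta$ satisfies $|\vp|\le K\nu^{-1}+K\ve^{1/2}(1+Z)$. It is $K$-regular, because $\ve Z\le\delta^2$ and $\Go\Delta$ is Lipschitz uniformly in $n$. So (\ref{avg}) applies with $\omega=K(\nu^{-1}+\ve^{1/2})$, and again $\omega_*\to0$. By (\ref{cov}), the martingale part of $\Delta$ has quadratic variation rate $D(\ve)(1+O(\ve^{1/2}\Eo))$. This proves (\ref{main}) with $D(\ve)$ in place of $D_{eff}$. The expansion (\ref{high}) below, which uses only (\ref{dimer}), shows that $\Ro\to1$. The proof is complete.

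For example, take $\w(x)=\cos x$, $C(x)=\pi\cos x$, $0<\theta<1$ and $\sigma=0$. Then $\sin2a=\theta$ with $a\in(\pi/4,\pi/2)$, and
\[
D_{eff}=\frac{\ve\pi g(\theta)^2}{2+2\sqrt{1-\theta^2}}.
\]
For $g=1$ this is the additive noise coefficient of \cite{KE}. For $g(u)=u$ it is the leading term of the multiplicative one. The expression for $D(\ve)$ with general $\w$ and $C$ agrees with the formal result of \cite{KPK}.

\section{Reduced and enhanced diffusion due to synaptic heterogeneity}
\label{hetero}

It remains to understand $\Ro$. If we took $w_1=\cos$ and froze the width at $Y=0$ in (\ref{dimer}), we would obtain the ratio $I_0(\sigma\cos\alpha/d_1)^{-2}$. This is the large $n$ form of (\ref{LJ}), except that the well depth printed in \cite{KE} is twice as large. That factor plays no part in the comparisons below. We now show how the answer changes when the width is free.

\subsection{Weak or high frequency modulation}

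We first expand $\Ro$ with an explicit error bound. In this subsection $\kappa$ is fixed and $d_1$ is bounded below. Constants are independent of $d_1$, $\alpha$ and $\sigma$, and $|\cdot|_\infty$ is the supremum norm.

The semigroup $\e^{t\Lo_0}$ is the product of a heat semigroup on the circle and an Ornstein--Uhlenbeck semigroup. Its invariant law $\mu_0$ is uniform in $X$ and Gaussian in $Y$, with variance $d_2/\lambda$. The explicit kernels give
\[
|\pd_X\e^{t\Lo_0}f|_\infty\le\frac{K\e^{-d_1t/2}}{\sqrt{d_1t}}|f|_\infty,\qquad
|\pd_Y\e^{t\Lo_0}f|_\infty\le\frac{K\e^{-\lambda t/2}}{\sqrt{d_2t}}|f|_\infty.
\]
Call $f$ {\em centered} if its mean over $X$ vanishes for each $Y$. For centered $f$, the second bound gains a factor $\e^{-d_1t/2}$, and $G_0f=\int_0^\infty\e^{t\Lo_0}f\d t$ is $O(|f|_\infty/d_1)$ together with its gradient. The operator $\To f=\int_0^\infty b\cdot\nabla\e^{t\Lo_0}f\d t$ on bounded continuous functions therefore satisfies
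\begin{align}
|\To f|_\infty\le Kd_1^{-1/2}|f|_\infty\ \text{ for all }f,\qquad|\To f|_\infty\le Kd_1^{-1}|f|_\infty\ \text{ for centered }f. \label{Tbound}
\end{align}
Integrating the identity $\mu(\Lo\e^{t\Lo_0}f)=0$ over $t>0$ gives
\begin{align}
\mu(f)=\mu_0(f)+\sigma\mu(\To f). \label{duh}
\end{align}

Functions that are odd in $X$ are centered, and $\To$ preserves them. For $|\sigma|\le cd_1$ we may thus form $\sigma G_0(1-\sigma\To)^{-1}b_1$ by a Neumann series. It is a bounded odd solution of $\Lo\chi=-\sigma b_1$, so it equals $\chi$. With $\chi_1=G_0b_1$, this gives $\chi=\sigma\chi_1+O(\sigma^2/d_1^2)$ and $\chi_1=O(1/d_1)$, both in $C^1$.

The identity $\mu(\Lo\chi^2)=0$ reads $d_1\mu(\chi_X^2+\kappa\chi_Y^2)=\sigma\mu(b_1\chi)$. Hence
\begin{align}
\Ro=1+2\mu(\chi_X)+\frac\sigma{d_1}\mu(b_1\chi). \label{Rlin}
\end{align}
Apply (\ref{duh}) twice to the centered function $\chi_X$ and once to $b_1\chi$. By (\ref{Tbound}),
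\begin{align}
\Ro=1+\sigma^2\big[2\mu_0(\To\pd_X\chi_1)+d_1^{-1}\mu_0(b_1\chi_1)\big]+O(|\sigma|^3d_1^{-5/2}). \label{R2}
\end{align}

To evaluate the bracket, put $\xi_k(Y)=\cos k(Y+\alpha)$. Then
\[
b_1=\sum_k\frac{\hat w_k}k\sin(kX)\xi_k,\qquad b_2=-m\sum_k\frac{\hat w_k}{k^2}\cos(kX)\xi_k'.
\]
On the $k$th Fourier mode, $G_0$ acts as $(k^2d_1-{\mc A})^{-1}$. The Hermite polynomials diagonalize $-{\mc A}$, with eigenvalues $j\lambda$ for $j\ge0$. Their generating function shows that the squared $j$th normalized coefficient of $\xi_k$ is
\[
\pi_{kj}=\e^{-k^2d_2/\lambda}\frac{(k^2d_2/\lambda)^j}{j!}\cos^2\Big(k\alpha+\frac{j\pi}2\Big).
\]
Using $d_2\mu_0(f_Y\psi_Y)=-\mu_0(f{\mc A}\psi)$, we find
\begin{align*}
\mu_0(b_1\chi_1)&=\sum_{k,j}\frac{\hat w_k^2\pi_{kj}}{2k^2(k^2d_1+j\lambda)},&
\mu_0(\To\pd_X\chi_1)&=-\sum_{k,j}\frac{\hat w_k^2\pi_{kj}(k^2+mj\lambda/d_2)}{2k^2(k^2d_1+j\lambda)^2}.
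\end{align*}
With $\Omega(z)=[(1-2m/\kappa)z-1]/(1+z)^2$, equation (\ref{R2}) becomes
\begin{align}
\Ro=1+\frac{\sigma^2}{2d_1^2}\sum_{k,j}\frac{\hat w_k^2}{k^4}\pi_{kj}\,\Omega\Big(\frac{j\lambda}{k^2d_1}\Big)+O(|\sigma|^3d_1^{-5/2}). \label{weak}
\end{align}
This describes weak heterogeneity at any fixed value of $n^2\ve$.

Now fix $\sigma$ and let $d_1\to\infty$. The weights $\pi_{kj}$ are dominated by a Poisson law, under which $j\lambda/(k^2d_1)$ has mean $\kappa$ and variance $\kappa\lambda/(k^2d_1)$. They sum to $\frac12(1+\e^{-2k^2d_2/\lambda}\cos2k\alpha)$. Since $\Omega$ is Lipschitz on $[0,\infty)$, the sum over $j$ in (\ref{weak}) is $\frac12\Omega(\kappa)+O(d_1^{-1/2})$, uniformly in $k$. We arrive at
\begin{align}
\Ro=1+\frac{\sigma^2(\kappa-1-2m)}{(1+\kappa)^2\,n^4D(\ve)^2}\sum_k\frac{\hat w_k^2}{k^4}+O\big((n^2\ve)^{-5/2}\big). \label{high}
\end{align}

Thus $D_{eff}/D(\ve)\to1$, as predicted in \cite{KE}. However, the factor $\cos^2(na)$ that (\ref{LJ}) puts in the correction is absent, and the correction can have either sign. By (\ref{params}), {\em for any nonzero modulation and all large $n^2\ve$, heterogeneity enhances diffusion if
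\begin{align}
2\w(0)\,C(2a)>[\w(0)+\w(2a)]\,C(0), \label{crit}
\end{align}
and reduces it if the opposite strict inequality holds.}

For $\w=\cos$ the condition is $C(2a)/C(0)>\cos^2a$. At the threshold $\theta=1/2$ used in \cite{KE}, we have $a=5\pi/12$ and $\cos^2a\approx0.067$. A correlation of seven percent between the noise at the two edges is then enough to reverse the effect. Suppose in particular that $w_1=\cos$ and $g=1$, and that we add a spatially uniform component to the noise of \cite{KE},
\begin{align}
C(x)=\pi(C_0+\cos x),\qquad C_0\ge0. \label{common}
\end{align}
Then (\ref{high}) becomes
\[
\Ro=1+\frac{16\sigma^2\sin^6a}{\pi^2n^4\ve^2}\,\frac{C_0-1}{(C_0+1)^2}+O\big((n^2\ve)^{-5/2}\big).
\]
The sign changes at $C_0=1$ for every $\theta\in(0,1)$, although $C_0$ has no effect on $D(\ve)$.

\subsection{Reduced diffusion for noise matched to the weights}

Suppose that $\kappa=m$. This holds whenever $C$ is proportional to $\w$, and so it includes the example simulated in \cite{KE}. We show that heterogeneity then slows the bump at every amplitude and every value of $n^2\ve$.

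Let $Q'=P$ and
\[
\Phi=\frac{\lambda Y^2}{2d_2}-\frac\sigma{2d_1}\left[Q(X+Y+\alpha)+Q(X-Y-\alpha)\right].
\]
The drift in (\ref{dimer}) is $-(d_1\Phi_X,d_2\Phi_Y)$, so $\mu$ has density proportional to $\e^{-\Phi}$. Integration by parts gives $\sigma\mu(b_1\chi)=-d_1\mu(\chi_X)$. Equation (\ref{Rlin}) and the identity preceding it now yield
\begin{align}
\Ro=1-\mu(\chi_X^2+\kappa\chi_Y^2)<1\qquad\text{whenever }\sigma w_1\not\equiv0. \label{reduced}
\end{align}

The reduction can be much stronger than (\ref{LJ}) suggests. The equation $\Lo\Psi=0$ says that $\chi$ minimizes $\mu((1+f_X)^2+\kappa f_Y^2)$ over tempered $f$. Let ${\mc M}(X)$ be any positive multiple of the marginal density of $X$. Choosing $f=f(X)$ with $1+f'$ proportional to $1/{\mc M}$ gives
\[
\Ro\le\frac1{\langle{\mc M}\rangle\langle1/{\mc M}\rangle},
\]
where $\langle\cdot\rangle$ is the average over a period.

Take $w_1=\cos$, $\sigma\ne0$, $\cos\alpha=0$ and $d_1\le1$. We may use
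\[
{\mc M}(X)=\E\exp\big(|\sigma\cos X|\sin Y/d_1\big),
\]
where $Y$ is a centered Gaussian variable of variance $\kappa d_1/\lambda$. Since ${\mc M}\le\e^{|\sigma\cos X|/d_1}$, we have $\langle1/{\mc M}\rangle\ge cd_1$. For $|\cos X|\ge1/2$, restricting the expectation to $y\le Y\le2y$ gives
\[
{\mc M}(X)\ge c\exp\Big[\frac1{d_1}\Big(\frac{|\sigma|\sin y}2-\frac{2\lambda y^2}\kappa\Big)\Big].
\]
The exponent is positive for small fixed $y$. Therefore
\begin{align}
\Ro\le Kd_1^{-1}\e^{-c/d_1}. \label{pinned}
\end{align}

For the cosine network at $\theta=1/2$, the condition $\cos\alpha=0$ holds whenever $n\equiv6\pmod{12}$. Along these frequencies, with $n^2\ve$ fixed, (\ref{LJ}) gives $D_{LJ}/D(\ve)\to1$. By (\ref{pinned}), the true ratio is exponentially small in $1/(n^2\ve)$. A rigid bump of this width would feel no force at leading order, but the actual bump changes its width and is trapped.

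\subsection{Enhanced diffusion for strongly correlated noise}

Finally, we show that the enhancement is not limited to a small correction. Take $w_1=\cos$ and fix $\lambda$, $m$ and $\sigma\ne0$. Let $d_2\to\infty$ and $d_1\to0$ with $q=\sigma^2/(2d_1d_2)$ fixed, and put $\Theta(X)=1+q\sin^2X$. We will derive the closed formula
\begin{align}
\Ro=\frac1{\langle\Theta^{-(1-m)/2}\rangle\,\langle\Theta^{-(1+m)/2}\rangle}+O(d_2^{-1/2}). \label{giant}
\end{align}

We first express $\Ro$ as a crossing rate. Start (\ref{dimer}) at the origin. Let $\tau_0=0$, let $\tau_{j+1}$ be the first time after $\tau_j$ at which $|X-X_{\tau_j}|=\pi$, and let $N_t$ count the crossings completed by time $t$. Being odd and periodic, $\chi$ vanishes for $X\in\pi\Z$. The martingale $\Psi(X_t,Y_t)$ therefore changes by $\pm\pi$ during each crossing. Its change during the unfinished crossing is at most $\pi+|\chi(X_t,Y_t)|$, which is bounded in $L^2$. Orthogonality of increments gives $\E\Psi_t^2=\pi^2\E N_t+O(1)$ as $t\to\infty$. Since $\E\Psi_t^2=2d_1\int_0^t\E\Gamma\,\d t'$, we obtain
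\begin{align}
2d_1\Ro=\pi^2\lim_{t\to\infty}\E N_t/t. \label{rate}
\end{align}

We compute this rate with a perturbed test function \cite{PSV}. Let $f$ be the even solution of
\[
\Theta f''+\tfrac12(1-m)\Theta'f'=1,\qquad f(0)=0.
\]
Integrating twice, and using the symmetry of $\Theta$ about $\pi/2$, we find
\begin{align}
f(\pm\pi)=\tfrac12\pi^2\langle\Theta^{-(1-m)/2}\rangle\langle\Theta^{-(1+m)/2}\rangle. \label{fpi}
\end{align}

Write $z=Y+\alpha$, so that $b=(\sin X\cos z,\,m\cos X\sin z)$. We need an approximate solution of ${\mc A}J=-\cos z$. For any function $A(Y)$,
\[
{\mc A}(\e^{iz}A)=\e^{iz}\left[-(d_2+i\lambda Y)A+(2id_2-\lambda Y)A'+d_2A''\right].
\]
Take $A_0=(d_2+i\lambda Y)^{-1}$, $A_1=(2id_2-\lambda Y)A_0A_0'$, and $J={\rm Re}[\e^{iz}(A_0+A_1)]$. The $k$th derivatives of $A_0$ and $A_1$ are $O(|A_0|^{k+1})$ and $O(|A_0|^{k+2})$, respectively. With $\epsilon_Y=(1+|Y|)/d_2^2$, it follows that $J=O(1/d_2)$ and
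\[
{\mc A}J=-\cos z+O(d_2^{-2}),\qquad J=\frac{\cos z}{d_2}+O(\epsilon_Y),\qquad J'=-\frac{\sin z}{d_2}+O(\epsilon_Y).
\]

Set $f_1=f'\sin X$ and $f_2=f_1'\sin X+mf_1\cos X$. For $|X|\le\pi$,
\begin{align*}
\Lo(f+\sigma f_1J)&=d_1f''+\frac{\sigma^2}{d_2}\left[f_1'\sin X\cos^2z-mf_1\cos X\sin^2z\right]+O(\epsilon_Y)\\
&=d_1\left[\Theta f''+\tfrac12(1-m)\Theta'f'\right]+\frac{\sigma^2}{2d_2}f_2\cos2z+O(\epsilon_Y).
\end{align*}
One more term removes the oscillation. The function
\[
f^\sharp=f+\sigma f_1J+\frac{\sigma^2}{8d_2^2}f_2\cos2z
\]
satisfies $\Lo f^\sharp=d_1+O(\epsilon_Y)$. It equals $f$ for $X\in\pi\Z$, where $f_1$ and $f_2$ vanish. Since $\Theta$ has period $\pi$, the same construction applies to $f(X-k\pi)$ on $|X-k\pi|\le\pi$.

Apply It\^o's formula on each crossing, using the test function centered at its starting point. Each completed crossing contributes exactly $f(\pi)$, and the unfinished one contributes a bounded amount. The inequality $\Lo Y^2\le Kd_2-\lambda Y^2$ gives $\E|Y_t|\le Kd_2^{1/2}$. Hence
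\[
f(\pi)\lim_{t\to\infty}\E N_t/t=d_1+O(d_2^{-3/2}).
\]
Because $d_1$ is proportional to $1/d_2$, combining this with (\ref{rate}) and (\ref{fpi}) proves (\ref{giant}).

If $|m|<1$, both averages in (\ref{giant}) are less than one, and they tend to zero as $q\to\infty$. For $\w=\cos$ and $0<\theta<1$ we have $m=\cot^2a\in(0,1)$. With the noise (\ref{common}) we have $\kappa=(C_0+\cos^2a)/\sin^2a$, so every pair $(d_1,d_2)$ with $d_2/d_1\ge\cot^2a$ is realized by some $C_0$ and $n^2\ve$. We choose $q$ large, then $d_2$ large, and then let $\ve\to0$ in (\ref{main}). We conclude that {\em in the cosine network, for any fixed $\sigma\ne0$, the ratio $D_{eff}/D(\ve)$ can be made arbitrarily large.}

\section{Discussion}
\label{disc}

We have proved that a bump in a neural field with a step firing rate wanders as a Brownian motion, on every timescale from just beyond its relaxation time to exponentially long times. In a homogeneous network the coefficient is the one found formally in \cite{KE}. In a rapidly modulated network it is given by the planar diffusion (\ref{dimer}). The kernel $\w$ and the correlation function $C$ enter that system only through their values at $0$ and $2a$.

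Whether heterogeneity protects a memory therefore depends on the noise. Fluctuations shared by the two edges change only the width of the bump, and in a homogeneous network they do not move it at leading order. In a modulated network, a change in width changes the force on the center, so shared fluctuations are converted into displacement. This effect competes with pinning. Pinning always prevails when the noise is matched to the weights, and (\ref{crit}) decides the outcome at high frequency. In the heterogeneous simulations of \cite{KE} one has $\kappa\approx0.07$, so the width fluctuates little. This may explain why (\ref{LJ}) fitted them reasonably well.

Our results are of leading order in $\ve$, and the constant $c_0$ is not the sharp exponent for the lifetime of the bump. We have not treated modulation with $n\ll\ve^{-1/2}$, where one expects rare hops between wells, nor kernels or correlations that fail to be smooth. Two extensions seem natural. For a sigmoidal firing rate with gain of order $\ve^{-1/2}$, we expect the same limit with $P$ replaced by a smoothed version. If $w_1$ is not even, $\mu(b_1)$ need not vanish when $\kappa\ne m$, which suggests that unbiased noise could drive the bump steadily around the ring.

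\end{document}
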